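\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Nonlinear diffusion with nonlinear noise]{Path-by-path well-posedness of porous media and fast diffusion equations with nonlinear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove path-by-path well-posedness for nonnegative solutions of periodic porous media and fast diffusion equations with nonlinear multiplicative noise, in every dimension. For smooth coefficients vanishing at zero and any geometric $\alpha$-H\"older rough path, uniqueness and $L^1$-Lipschitz stability hold when $(1-\frac2d)_+<m<2+\frac1{1-\alpha}$. For Brownian noise this yields a locally Lipschitz random dynamical system when $m<4$. For all larger $m$ we obtain a measurable random dynamical system, and almost sure path-by-path uniqueness for each bounded datum. The main tool is an Aronson--B\'enilan estimate that is stable under rough perturbations.
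\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the porous media and fast diffusion equations with nonlinear multiplicative noise
\begin{equation}\label{eq}
\left\{\begin{array}{ll} du=\Delta u^m\,dt+\sum_{i=1}^n\sigma_i(x,u)\circ dz^i_t & \textrm{in}\;\;\T\times(0,\infty),\\ u=u_0 & \textrm{on}\;\;\T\times\{0\}.\end{array}\right.
\end{equation}
Throughout, $d\geq1$, $m>(1-\frac2d)_+$, $u_0\geq0$, and $z$ is a geometric $\alpha$-H\"older rough path for some $\alpha\in(0,1)$. We assume that, for some $\nu>0$ and some functions $f_i$,
\begin{equation}\label{assumption}
g_i(x,y):=e^{-y}\sigma_i(x,e^y)\in C^\infty_b(\T\times\R)\quad\textrm{and}\quad|g_i(x,y)-f_i(x)|\leq Ce^{\nu y}.
\end{equation}
Thus $\sigma_i(x,\xi)=f_i(x)\xi+O(\xi^{1+\nu})$. Condition \eqref{assumption} holds with $\nu=1$ for every $\sigma$ that is smooth on $\T\times[0,\infty)$, vanishes at $\xi=0$, and satisfies $|\nabla_x^j\partial_\xi^l\sigma|\leq C_{j,l}(1+\xi)^{1-l}$. One component of $z$ may be the time variable, so reaction terms and It\^o corrections are included.

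The probabilistic theory of equations like \eqref{eq} was developed by Debussche, Hofmanov\'a, and Vovelle \cite{DHV} and by Dareiotis, Gerencs\'er, and Gess \cite{DGG}, among others. It compares adapted solutions in expectation. Its null sets depend on the initial data, and so it does not provide a stochastic flow.

For linear noise, $\sigma_i(x,u)=f_i(x)u$, a path-by-path theory and random dynamical systems were obtained by Barbu and R\"ockner \cite{BR}, Gess \cite{G}, and Fehrman and Gess \cite{FG}. Nonlinear noise in divergence form, which preserves the $L^1$-contraction, was treated in \cite{FGcons}. Nonlinear multiplicative noise has neither structure. Lions, Perthame, and Souganidis \cite[Section~6]{LPS} pointed out the resulting obstruction for conservation laws.

Pathwise results for such noise are available for other classes of equations. See Lions and Souganidis \cite{LS} for viscosity solutions, Hocquet and Neam\c{t}u \cite{HN} for nondegenerate quasilinear equations, and Esquivel and Weber \cite{EW} for the Allen--Cahn equation. Shen and Zhou \cite{SZ} recently treated porous media equations driven by fractional Brownian motion with Hurst parameter above $\frac12$. Their coefficients are Lipschitz on $H^{-1}$, which rules out nonlinear pointwise coefficients. To our knowledge, path-by-path uniqueness and the existence of a flow for \eqref{eq} are not available in the literature, even for $m=2$ and a single Brownian motion.

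Our main result is a path-by-path theory for \eqref{eq} under the condition
\begin{equation}\label{range}
(1-\alpha)(m-2)<\nu.
\end{equation}
For $\nu=1$ this allows $m\leq3$ for paths of any roughness, and $m<4$ for Brownian motion. For unbounded data we also require
\begin{equation}\label{range2}
(1-\alpha)(m-2)<\alpha\left(m-1+\tfrac2d\right),
\end{equation}
which is automatic if $m\leq2$ or if $\alpha$ is close to, or larger than, $\frac12$. Let $\N(u)=\norm{u}_{L^1}$ if $m\geq1$, let $\N(u)=\norm{u}_{L^1}+\norm{u}_{L^1}^{-1}$ if $m<1$, and let
$$X=\{u\in L^1_+(\T):\N(u)<\infty\}.$$

\begin{thm*}[Theorem~\ref{thm_main} below]
Assume \eqref{range} and \eqref{range2}. For every $u_0\in X$ there is a unique pathwise kinetic solution of \eqref{eq}. It exists as long as $\N(u)$ stays bounded, and it depends continuously on $(u_0,z)$. Any two solutions on $[0,T]$ with values in $X$ satisfy
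$$\sup_{t\leq T}\norm{(u^1(t)-u^2(t))_+}_{L^1}\leq C\norm{(u^1_0-u^2_0)_+}_{L^1},$$
where $C$ depends on the solutions only through $\sup_{t\leq T}\N(u^1(t))$. Without \eqref{range2}, the same holds for bounded solutions, with $C$ depending also on $\norm{u^1_0}_{L^\infty}$.
\end{thm*}

Solutions are global for every path if, for instance, $\sigma$ does not depend on $x$. For Brownian noise no such condition is needed.

\begin{thm*}[Theorems~\ref{thm_rds} and \ref{thm_all} below]
Let $z$ be a Brownian motion with its Stratonovich lift.
\begin{enumerate}
\item[(i)] If $m<2+2\nu$, then \eqref{eq} generates an order-preserving, locally Lipschitz random dynamical system on $X$.
\item[(ii)] For every $m\geq1$, the maximal solutions of \eqref{eq} form an order-preserving measurable random dynamical system on $L^\infty_+(\T)$. For each $u_0\in L^\infty_+(\T)$ there is almost surely exactly one bounded pathwise kinetic solution.
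\end{enumerate}
\end{thm*}

In (i), one null set serves for all data. In (ii), uniqueness is meant in the sense of Davie \cite{D}: the null set may depend on $u_0$, but competing solutions need not be adapted.

\begin{remark*}
We do not claim that \eqref{range} is optimal. For linear noise, \cite{FG} covers Dirichlet conditions, merely continuous paths, and the exponents $0<m\leq1-\frac2d$. These cases are not treated here.
\end{remark*}

\subsection*{Ideas of the proof and the role of the Aronson--B\'enilan estimate}

Suppose that $\sigma$ is independent of $x$ and that $u\geq v$ are solutions. Following \cite{LPS,FG}, we remove the noise with a weight $F(\xi,t)$ solving $\partial_tF+\partial_\xi(F\sigma)\cdot\dot z=0$. Formally,
\begin{equation}\label{formal}
\ddt\int\!\!\int_v^uF=-m\int\partial_\xi F(u)u^{m-1}|\nabla u|^2+m\int\partial_\xi F(v)v^{m-1}|\nabla v|^2.
\end{equation}
For linear noise $F$ can be taken independent of $\xi$, and the right side vanishes. For nonlinear noise it cannot. We are left with the difference of two dissipations, which is not controlled by $\norm{u-v}_{L^1}$.

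We therefore choose a strictly decreasing weight $F\approx1-\gamma\xi^\theta$. With $\Psi\approx c\sqrt\gamma\,\xi^{(m+\theta)/2}$, the right side of \eqref{formal} becomes
$$\int|\nabla\Psi(u)|^2-|\nabla\Psi(v)|^2\leq-2\int\Delta\Psi(u)\,(\Psi(u)-\Psi(v)).$$
It now suffices to bound $\Delta\Psi(u)$ from below, and only for the larger solution. Without noise, the estimate of Aronson and B\'enilan \cite{AB} does this if $\frac{m+\theta}2>m-1$, that is, if $\theta>m-2$.

We prove that this bound survives the noise. The starting point is the classical computation in its non-sharp form, due to Li and Yau \cite{LY} for $m=1$ and to Lu, Ni, V\'azquez, and Villani \cite{LNVV} for $m\neq1$. It leaves enough room to absorb the errors from the flow transformation of \cite{LS}, and it can be arranged so that no coefficient is differentiated in time.

The noise deforms $F$ by $O(\xi^\nu)$, which would force $\theta\leq\nu$. Mollifying the deformation in time, on a scale that depends on $\xi$, improves this to $\theta<\nu/(1-\alpha)$. This is the origin of \eqref{range}.

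To compare two arbitrary weak solutions, we add to the equation a small multiple of the entropy dissipation. This produces classical upper and lower barriers for every $m$. For Brownian noise the barriers are adapted, so It\^o's formula controls the gap between them, even if the solutions they enclose are anticipating.

\subsection*{Notation}
We write $\T=\R^d/\mathbb Z^d$, $z_{s,t}=z_t-z_s$, $\norm{\cdot}=\norm{\cdot}_{L^1(\T)}$, and
$$k=m-1,\qquad\beta=\frac{d}{dk+2},\qquad a(\xi)=m\xi^{k},\qquad\D(u)=\frac{a(u)|\nabla u|^2}{u}=\frac4m|\nabla u^{m/2}|^2.$$
Unmarked integrals are over $\T$, and $\int\!\!\int_v^uF$ means $\int_{\T}\int_{v(x)}^{u(x)}F\,d\xi\,dx$. For $F=F(x,\xi,t)$ we abbreviate $F(x,u(x,t),t)$ to $F(u)$. Then $\nabla_xF(u)$ is the partial gradient evaluated at $\xi=u$, and $\nabla[F(u)]$ is the gradient of the composition. Constants may depend on $m,d,\alpha,\nu,\sigma$, on fixed auxiliary exponents, and on a bound for the rough path norm of $z$ on the interval considered. Statements made for the initial time $0$ hold for every initial time.

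\section{Characteristics and pathwise kinetic solutions}

Let $Y_{s,t}(x,y)$ solve the rough differential equation
$$dY_{s,t}=\sum_{i=1}^ng_i(x,Y_{s,t})\circ dz^i_t,\qquad Y_{s,s}=y.$$
The characteristics of \eqref{eq} are $\psi_{s,t}(x,\xi)=\exp Y_{s,t}(x,\log\xi)$. Set $R_{s,t}=Y_{s,t}-y-f(x)\cdot z_{s,t}$. By Lemma~\ref{lem_flow}, for $r,t\in[s,s+1]$, $j\geq0$, and $\nu'\in[0,\nu)$,
\begin{equation}\label{flow}
|\nabla^j_{x,y}(R_{s,t}-R_{s,r})|\leq C|t-r|^\alpha e^{\nu'y},\qquad\partial_yY_{s,t}\geq C^{-1}.
\end{equation}
The Jacobian of the characteristics is given by
\begin{equation}\label{jacobian}
\log\partial_\xi\psi_{s,t}(x,e^y)=f(x)\cdot z_{s,t}+\ell_t(x,y),\qquad\ell_t:=R_{s,t}+\log(1+\partial_yR_{s,t}),
\end{equation}
and $\ell_t-\ell_r$ also satisfies the first bound in \eqref{flow}.

We call $\rho$ a \emph{transported function} if
\begin{equation}\label{transport}
\rho(x,\psi_{s,t}(x,\xi),t)\,\partial_\xi\psi_{s,t}(x,\xi)=\varphi(x,\xi,t)
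\end{equation}
for some $\varphi$ that is $C^1$ in $t$ and $C^2$ in $(x,\xi)\in\T\times(0,\infty)$. We define $D_t\rho$ by the same formula with $\partial_t\varphi$ in place of $\varphi$. By the flow property, neither notion depends on $s$. For smooth $z$ we have $D_t\rho=\partial_t\rho+\partial_\xi(\rho\sigma)\cdot\dot z$.

Our barriers and approximations solve, for $|\eta|\leq1$,
\begin{equation}\label{eta}
du=\left(\Delta u^m+\eta\D(u)\right)dt+\sum_{i=1}^n\sigma_i(x,u)\circ dz^i_t.
\end{equation}
For positive $u$, define $y(x,t)$ by $\log u=Y_{s,t}(x,y)$. We call $u$ a \emph{classical solution} of \eqref{eta} if $y$, $\partial_ty$, and all their spatial derivatives are continuous, and
\begin{equation}\label{classical}
u\,\partial_yY_{s,t}(x,y)\,\partial_ty=\Delta u^m+\eta\D(u).
\end{equation}
This notion is also independent of $s$. By the chain rule, \eqref{classical} reads
\begin{equation}\label{yeq}
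\partial_ty=me^{ky}\left((1+b_1)\Delta y+(m+b_2)|\nabla y|^2+b_3\cdot\nabla y+b_4\right),
\end{equation}
where the $b_j(x,y,t)$ are smooth in $(x,y)$ and H\"older continuous in $t$. In particular,
$$1+b_1=e^{k(Y-y)},\qquad b_4=e^{k(Y-y)}\frac{\Delta_xY+(m+\eta)|\nabla_xY|^2}{\partial_yY}.$$
By \eqref{flow}, for $t\in[s,s+1]$,
\begin{equation}\label{bsmall}
\norm{b_j(\cdot,\cdot,t)}_{C^2_b(\T\times\R)}\leq C\left((t-s)^\alpha+|\eta|\right).
\end{equation}

\begin{prop}\label{prop_classical}
For smooth positive $u_0$, equation \eqref{eta} has a unique classical solution, which exists as long as $a(u)$ stays bounded. It is nondecreasing in $u_0$ and in $\eta$. For each $M\geq1$ there is $h_0=h_0(M)\in(0,1]$ with the following properties. If $u_0\leq M$, then $u\leq2M$ for $t\leq h_0$ while $u$ exists. If also $a(u_0)\leq M$, then $u$ exists on $[0,h_0]$ and $u\geq\frac12\min u_0$ there.
\end{prop}

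\begin{proof}
On bounded ranges of $y$, equation \eqref{yeq} is uniformly parabolic, has H\"older coefficients, and grows quadratically in the gradient. Such equations have unique classical solutions, whose $C^{2+\ve,1+\ve/2}$-norms are controlled by $\sup|y|$ and the data \cite[Chapter~V]{LSU}. Schauder estimates give higher spatial regularity, and the maximum principle gives the monotonicity. Evaluating \eqref{yeq} at spatial extrema yields
\begin{equation}\label{maxmin}
\ddt\max_xy\leq Ce^{k\max_xy},\qquad\ddt\min_xy\geq-Ce^{k\min_xy}.
\end{equation}
Since $|\log u-y|\leq C(t-s)^\alpha$, the remaining claims follow.
\end{proof}

We have $\int_0^u\rho\,d\xi=\int_0^{e^y}\varphi\,d\xi$. Hence \eqref{classical} and an integration by parts give
\begin{equation}\label{identity}
\ddt\int\!\!\int_0^u\rho=\int\!\!\int_0^u(D_t\rho+a\Delta_x\rho)+\int(\eta\rho-\xi\partial_\xi\rho)(u)\,\D(u)
\end{equation}
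for classical solutions, whenever the integrands are dominated by integrable functions near $\xi=0$. This identity motivates the next definition, which follows \cite{CP,FG}.

\begin{definition}\label{def}
A function $v\in C([0,T];L^1_+(\T))$ is a \emph{pathwise kinetic solution} of \eqref{eq} with initial datum $v_0=v(0)$ if it has the following two properties.

(i) For each $s\in(0,T)$, $v$ is bounded on $\T\times[s,T]$ and $v^{m/2}\in L^2([s,T];H^1(\T))$. The parabolic defect measure is $q=\delta_0(\xi-v)\,v\D(v)$.

(ii) There is a nonnegative measure $p$ on $\T\times(0,\infty)\times(0,T)$, with $\xi^{-1}p$ finite on $\{t\geq s\}$ for each $s>0$, such that
\begin{equation}\label{kinetic}
\ddt\int\!\!\int_0^v\rho=\int\!\!\int_0^v(D_t\rho+a\Delta_x\rho)-\int\!\!\int_0^\infty\partial_\xi\rho\,(p+q)
\end{equation}
in distributions on $(0,T)$, for every transported $\rho$ compactly supported in $\xi\in(0,\infty)$.
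\end{definition}

The finiteness of $\xi^{-1}(p+q)$ says that the dissipation of $\int v\log v$ is finite. For linear noise, its local version is derived in \cite[Section~3]{FG}. Classical solutions with $\eta=0$ are pathwise kinetic solutions with $p=0$. We call a solution \emph{bounded} if it is bounded on compact time intervals, including $t=0$.

We record three consequences of the definition. First, multiply $\varphi$ by a cutoff in $\log\xi$ and translate the cutoff to $-\infty$. By dominated convergence, \eqref{kinetic} extends to $\rho$ not vanishing near $\xi=0$, provided $\rho$, $\nabla_x\rho$, $\nabla^2_x\rho$, $\xi\partial_\xi\rho$, and $D_t\rho$ are bounded.

Second, if $v\leq M$ on an open time interval, then $p=0$ there on $\{\xi>M\}$. Indeed, mollifying $\varphi$ in time shows that $\partial_\xi p=0$ on this set, and $\xi^{-1}p$ is finite.

Third, the chain rule gives
\begin{equation}\label{firstorder}
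\int\!\!\int_0^va\Delta_x\rho-\int\!\!\int_0^\infty\partial_\xi\rho\,q=-\int\nabla v^m\cdot\nabla[\rho(v)].
\end{equation}
The last integrand means $\nabla v^m\cdot\nabla_x\rho(v)+(\xi\partial_\xi\rho)(v)\D(v)$, and it is zero on $\{v=0\}$.

\section{Comparison of pathwise kinetic and classical solutions}

The following theorem is the rigorous form of the calculation after \eqref{formal}. Its first part has a constant independent of $\eta$. Its second part holds without \eqref{range}.

\begin{thm}\label{thm_comp}
Let $T\leq1$ and $\Lambda\geq1$. On $[0,T]$, let $v$ be a pathwise kinetic solution of \eqref{eq}, and let $u$ be a classical solution of \eqref{eta} with $a(u)\leq\Lambda/t$.

(i) Assume \eqref{range}, and let $u\leq\Lambda t^{-\kappa}$ for some $\kappa\geq0$ with $\kappa(1-\alpha)(m-2)<\alpha$. There are $\eta_0>0$ and $C=C(\Lambda)$ such that, if $0\leq\eta\leq\eta_0$,
$$\sup_{t\leq T}\norm{(u-v)_+(t)}\leq C\norm{(u_0-v_0)_+}+C\eta\int_0^T\!\!\int\D(u).$$

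(ii) Let $u,v\leq\Lambda$ and $\pm\eta>0$. Then, for $C=C(\Lambda,\eta)$,
$$\sup_{t\leq T}\norm{(v-u)_\pm(t)}\leq C\norm{(v_0-u_0)_\pm}.$$
\end{thm}

The proof uses the Aronson--B\'enilan estimate, Proposition~\ref{prop_AB} below, and the following weights.

\begin{lem}\label{lem_weight}
Let $0<\theta'<\theta<\nu/(1-\alpha)$. There are $\gamma_0,C>0$ such that, if $M\geq1$ and
$$\gamma:=h^\alpha M^{\theta(1-\alpha)}\leq\gamma_0,$$
then there are transported functions $F^\pm$ on $[s,s+h]$ with the following properties. For $0<\xi\leq M$, the functions $F=F^\pm$ and $G=\pm\xi\partial_\xi F^\pm$ satisfy $\frac12\leq F\leq2$ and
\begin{gather}
|F-1|+|\nabla_xF|+|\nabla_x^2F|+h|D_tF|\leq C\gamma,\label{weightF}\\
0<G\leq C\gamma,\qquad|\nabla_xG|\leq CG,\qquad\xi\partial_\xi G\geq\theta'G.\label{weightG}
\end{gather}
\end{lem}

\begin{proof}
Extend $\ell_t$ from \eqref{jacobian} to be constant in time on each side of $[s,s+h]$. Let $\tilde\ell_t(x,y)$ be its mollification in time on the scale $\tau(y)=h(e^y/M)^\theta$. Each $y$-derivative of the kernel is a kernel on the same scale, with mean zero and bounded mass. Therefore \eqref{flow}, with $\nu'=\theta(1-\alpha)$, gives for $j\leq2$
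$$|\nabla^j_{x,y}(\tilde\ell-\ell)|\leq Ce^{\nu'y}\tau^\alpha=C\gamma(e^y/M)^\theta,\qquad|\partial_t\tilde\ell|\leq Ce^{\nu'y}\tau^{\alpha-1}=C\gamma/h.$$
Define $F^\pm$ by \eqref{transport} with
$$\varphi(x,e^y,t)=\exp\left(\tilde\ell_t(x,y)\pm C_1\gamma(e^y/M)^\theta\right).$$
By \eqref{flow} and \eqref{jacobian},
$$\log F^\pm(x,\xi,t)=-f(x)\cdot z_{s,t}\pm C_1\gamma(\xi/M)^\theta(1+E),$$
where $E$ and its first two derivatives in $(x,\log\xi)$ are $O(C_1^{-1}+h^\alpha)$. Since $h^\alpha\leq\gamma$, all claims follow by choosing first $C_1$ large and then $\gamma_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_comp}]
We prove a weighted Kato inequality, estimate its dissipation terms, and sum over a partition in time. In the first two steps, $[s,s+h]\subset(0,T]$, $u\leq M$ on this interval, and $F,G$ are given by Lemma~\ref{lem_weight}.

\textbf{Step 1: The Kato inequality.} We claim that, for $F=F^-$,
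\begin{equation}\label{kato}
\ddt\int\!\!\int_{u\wedge v}^uF\leq\int\!\!\int_{u\wedge v}^u(D_tF+a\Delta_xF)+\int_{\{u>v\}}\big(G(u)\D(u)-G(v)\D(v)+\eta F(u)\D(u)\big).
\end{equation}
In this step only, constants may depend on the classical solution $u$.

Let $Z(x,\xi,t)=y(x,t)-\log\psi_{s,t}^{-1}(x,\xi)$. Then $Z$ is strictly decreasing in $\xi$ and $Z(u)=0$. Let $\zeta_\ve$ be smooth, equal to $0$ on $(-\infty,\ve]$ and to $1$ on $[2\ve,\infty)$, with $0\leq\zeta_\ve'\leq2/\ve$. The function $\rho=F\zeta_\ve(Z)$ is transported and satisfies $\partial_\xi\rho\leq0$. By \eqref{classical},
$$D_t\rho=\zeta_\ve(Z)D_tF+F\zeta'_\ve(Z)\,|\partial_\xi Z(u)|\left(\Delta u^m+\eta\D(u)\right).$$
Write $I_\ve=\zeta_\ve(Z(v))$. Since $|\xi-u|\leq C\ve$ on the support of $\zeta_\ve'(Z)$,
$$\int_v^uF\zeta_\ve'(Z)\,|\partial_\xi Z(u)|\,d\xi=F(u)I_\ve+O(\ve).$$
As $\rho(u)=0$, we have $\ddt\int\!\!\int_0^u\rho=\int\!\!\int_0^uD_t\rho$. We subtract \eqref{kinetic}, use \eqref{firstorder}, and discard the term containing $p$, which is nonpositive. This gives
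\begin{align*}
\ddt\int\!\!\int_v^u\rho\leq{}&\int\!\!\int_v^u\zeta_\ve(Z)D_tF+\eta\int I_\ve F(u)\D(u)+C\ve\\
&-\int I_\ve\big(\nabla u^m\cdot\nabla[F(u)]-\nabla v^m\cdot\nabla[F(v)]\big)\\
&-\int\zeta_\ve'(Z(v))\big(F(u)\nabla u^m-F(v)\nabla v^m\big)\cdot\nabla[Z(v)].
\end{align*}
In the last integral $|u-v|\leq C\ve$. Since $\nabla[Z(u)]=0$, we have there
$$F(u)\nabla u^m-F(v)\nabla v^m=F(v)a(v)\nabla(u-v)+O(\ve),\qquad\nabla[Z(v)]=|\partial_\xi Z(v)|\nabla(u-v)+O(\ve).$$
Both scalar coefficients are bounded above and below by positive constants. The product of these vectors is therefore at least $-C\ve^2$, and the last line is at most $C\ve$.

Now let $\ve\to0$, so that $I_\ve\to\mathbf 1_{\{u>v\}}$. Integrating the divergence of $\int_{u\wedge v}^ua\nabla_xF\,d\xi$ over $\T$ shows that
$$-\int_{\{u>v\}}\big(\nabla u^m\cdot\nabla_xF(u)-\nabla v^m\cdot\nabla_xF(v)\big)=\int\!\!\int_{u\wedge v}^ua\Delta_xF.$$
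This proves \eqref{kato}.

If also $v\leq M$, we repeat the argument with $\rho=F^+\zeta_\ve(-Z)$, cut off above $M$. Now $\partial_\xi\rho\geq0$ for $\xi\leq M$, and for $F=F^+$ we obtain
\begin{equation}\label{kato2}
\ddt\int\!\!\int_u^{u\vee v}F\leq\int\!\!\int_u^{u\vee v}(D_tF+a\Delta_xF)+\int_{\{v>u\}}\big(G(u)\D(u)-G(v)\D(v)-\eta F(u)\D(u)\big).
\end{equation}

\textbf{Step 2: The dissipation terms.} Under the hypotheses of (i), we can choose
$$(m-2)_+<\theta'<\theta<\frac{\nu}{1-\alpha},\qquad\kappa\theta(1-\alpha)<\alpha,\qquad m-1<\lambda<\frac{m+\theta'}2.$$
Let $w=\log u$. For small $\eta_0$ and $c$, Proposition~\ref{prop_AB} on $[(1-c)t,t]$ gives
\begin{equation}\label{ABuse}
a(u)\left(\Delta w+\lambda|\nabla w|^2\right)\geq-C/t.
\end{equation}
For $F=F^-$, define
$$\Gamma=(mG\xi^m)^{1/2},\qquad\Psi(x,\xi,t)=\int_0^\xi\Gamma(x,r,t)\frac{dr}r,\qquad V_v=\nabla[\Psi(v)]-\nabla_x\Psi(v),$$
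and define $V_u$ in the same way. Since $\Psi$ is a Lipschitz function of $(x,\xi^{m/2})$, the function $W=(\Psi(u)-\Psi(v))_+=\Psi(u)-\Psi(u\wedge v)$ lies in $H^1(\T)$ for almost every $t$. On $\{u>v\}$ we have
$$|V_u|^2=G(u)\D(u),\qquad|V_v|^2=G(v)\D(v),\qquad|\nabla_x\Psi(u)-\nabla_x\Psi(v)|\leq CW,$$
where the last bound follows from \eqref{weightG}. The inequality $|V_u|^2-|V_v|^2\leq2V_u\cdot(V_u-V_v)$ and an integration by parts give
$$\int_{\{u>v\}}\big(G(u)\D(u)-G(v)\D(v)\big)\leq2\int\left(-\nabla\cdot V_u+C|V_u|\right)W.$$
Next, $V_u=\Gamma(u)\nabla w$, $|\nabla_x\Gamma|\leq C\Gamma$, and $\xi\partial_\xi\Gamma\geq\frac{m+\theta'}2\Gamma$. By Young's inequality, \eqref{ABuse}, and $a(u)\leq\Lambda/t$,
$$-\nabla\cdot V_u+C|V_u|\leq\Gamma(u)\left(-\Delta w-\lambda|\nabla w|^2+C\right)\leq\frac{C\,\Gamma(u)}{t\,a(u)}.$$
Finally, $\Gamma(r)\leq\Gamma(u)(r/u)^{m/2}$ for $r\leq u$, and so
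$$\Gamma(u)W\leq C\Gamma(u)^2u^{-1}(u-v)_+=CG(u)a(u)(u-v)_+.$$
Combining the last three estimates,
\begin{equation}\label{dissipation}
\int_{\{u>v\}}\big(G(u)\D(u)-G(v)\D(v)\big)\leq\frac{C\gamma}t\norm{(u-v)_+}.
\end{equation}

\textbf{Step 3: The time-splitting.} Divide each interval $[2^{-j-1}T,2^{-j}T]$, $j\geq0$, into $J$ equal pieces. On a piece $[s,s+h]$ take $M=\Lambda s^{-\kappa}$. Then $h\leq s/J$ and
$$\gamma\leq\Lambda^\theta J^{-\alpha}s^{\alpha-\kappa\theta(1-\alpha)}.$$
Fix $J$ so large that $\gamma\leq\gamma_0$ on every piece. The sum of $\gamma$ over all pieces is at most $C(\Lambda,J)$.

Since $\int_{u\wedge v}^ua\,d\xi\leq Ca(u)(u-v)_+$, estimates \eqref{weightF} and \eqref{dissipation} bound the right side of \eqref{kato} by $C\gamma h^{-1}\norm{(u-v)_+}+2\eta\int\D(u)$. By Gr\"onwall's inequality and $|F-1|\leq C\gamma$, for $t\in[s,s+h]$,
$$\norm{(u-v)_+(t)}\leq e^{C\gamma}\Big(\norm{(u-v)_+(s)}+2\eta\int_s^t\!\!\int\D(u)\Big).$$
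Iterating, and using the continuity of $u$ and $v$ at $t=0$, proves (i).

For (ii), take $\kappa=0$ and any $0<\theta'<\theta<\nu$. Choose $J=J(\Lambda,\eta)$ so large that also $G\leq|\eta|/2$ on every piece. The last integral of \eqref{kato} is then nonpositive if $\eta<0$, and the last integral of \eqref{kato2} is nonpositive if $\eta>0$. So Step 2 is not needed. Since $a(\xi)\leq C/t$ for $\xi\in[u,\Lambda]$, the same iteration proves (ii).
\end{proof}

We end the section with the Aronson--B\'enilan estimate.

\begin{prop}\label{prop_AB}
Let $\lambda>m-1$ if $m\geq1$, and let $\lambda>m-2$ if $m<1$. There are $\delta_0,C>0$ with the following property. If $u$ is a classical solution of \eqref{eta} on $[s,t]$ and $\delta:=(t-s)^\alpha+|\eta|\leq\delta_0$, then at time $t$
$$a(u)\left(\Delta\log u+\lambda|\nabla\log u|^2\right)\geq-C\Big(\frac1{t-s}+\delta^{1/2}\sup_{\T\times[s,t]}a(u)\Big).$$
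\end{prop}

\begin{proof}
Choose $\mu\in(0,1)$ if $m\geq1$, and $\mu=2$ if $m<1$, so that $\lambda_0:=m-\mu<\lambda$. For the solution $y$ of \eqref{yeq}, set
$$A=me^{ky},\quad K=A|\nabla y|^2,\quad H=A(\nabla^2y+k\nabla y\otimes\nabla y),\quad Q=A(\Delta y+\lambda_0|\nabla y|^2).$$
Then $Q=\operatorname{tr}H+(1-\mu)K$, and \eqref{yeq} becomes $\partial_ty=Q+\mu K+E$ with
$$E=b_1Q+A\left((b_2-\lambda_0b_1)|\nabla y|^2+b_3\cdot\nabla y+b_4\right).$$
The definition of $Q$ contains no time-dependent coefficient. Hence $\partial_tQ=\mathcal L(\partial_ty)$, where
$$\mathcal L\phi=kQ\phi+A(\Delta\phi+2\lambda_0\nabla y\cdot\nabla\phi).$$

Consider a negative spatial minimum of $Q$. There $\Delta Q\geq0$ and $\nabla Q=0$. The latter gives $\mathcal LQ=kQ^2+A\Delta Q$ and
\begin{equation}\label{third}
A\nabla\Delta y=-kQ\nabla y-2\lambda_0A\nabla^2y\,\nabla y.
\end{equation}
Write $P=A^2\nabla^2y(\nabla y,\nabla y)$. Using \eqref{third} and $A\Delta y=Q-\lambda_0K$, we find
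\begin{align*}
A\nabla y\cdot\nabla K&=kK^2+2P,\\
A\Delta K&=2A^2|\nabla^2y|^2+4(k-\lambda_0)P+k(k-\lambda_0)K^2-kQK.
\end{align*}
Since $|H|^2=A^2|\nabla^2y|^2+2kP+k^2K^2$ and $\lambda_0-k=1-\mu$, it follows that
$$\mathcal LK=2|H|^2+k(1-\mu)K^2.$$
In $\mathcal LE-b_1A\Delta Q$, third derivatives of $y$ enter only through $\nabla Q$ and $\nabla\Delta y$. By \eqref{bsmall} and \eqref{third},
\begin{align*}
|\mathcal LE-b_1A\Delta Q|&\leq C\delta A^2\left((1+|\nabla y|^2+|\nabla^2y|)^2+(1+|\nabla y|)|\nabla\Delta y|\right)\\
&\leq C\delta\left(|H|^2+K^2+A^2\right).
\end{align*}
As $1+b_1>0$, we conclude that
\begin{equation}\label{Qineq}
\partial_tQ\geq kQ^2+2\mu|H|^2+k\mu(1-\mu)K^2-C\delta\left(|H|^2+K^2+A^2\right).
\end{equation}

The first three terms on the right sum to at least $c(|H|^2+K^2)$. If $k\geq0$, each is nonnegative, and $Q<0$ gives $(1-\mu)K\leq\sqrt d\,|H|$. If $k<0$, their sum is $-|k|Q^2+4|H|^2+2|k|K^2$, and the Cauchy--Schwarz inequality gives
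$$|k|Q^2\leq|k|(\sqrt d\,|H|+K)^2\leq\Big(\frac{d|k|}4+\frac12\Big)\left(4|H|^2+2|k|K^2\right).$$
The first factor on the right is less than one because $d|k|<2$.

Thus, for small $\delta_0$, the Lipschitz function $\underline Q=\min_xQ$ satisfies $\underline Q'\geq c\underline Q^2-C\delta\sup A^2$ almost everywhere on $\{\underline Q<0\}$. This implies
$$\underline Q(t)\geq-C\left((t-s)^{-1}+\delta^{1/2}\sup A\right).$$
Finally, $a(u)$ is comparable to $A$. Since $\lambda>\lambda_0$, the chain rule and \eqref{flow} give, for small $\delta_0$,
$$\Delta\log u+\lambda|\nabla\log u|^2\geq\partial_yY_{s,t}\left(\Delta y+\lambda_0|\nabla y|^2\right)-C\delta.$$
The estimate follows.
\end{proof}

\section{Stable estimates, existence, and uniqueness}

We first prove bounds for classical solutions that do not depend on the smoothness of the data. They do not use \eqref{range}.

\begin{prop}\label{prop_smooth}
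For each $N\geq1$ there are $\Lambda\geq1$ and $t_*\in(0,1]$ such that every classical solution with $\eta=0$ and $\N(u_0)\leq N$ exists on $[0,t_*]$ and satisfies there
\begin{equation}\label{smoothing}
u\leq\Lambda t^{-\beta},\qquad a(u)\leq\Lambda/t.
\end{equation}
\end{prop}

\begin{proof}
For any $\Lambda$, the bounds \eqref{smoothing} hold near $t=0$. Suppose that they hold on $(0,t_1]$, with $t_1\leq t_*$ and $t_*$ small depending on $\Lambda$. We show that they then hold with a constant $C(N)$ independent of $\Lambda$. Taking $\Lambda=2C(N)$, the claim follows by continuity and Proposition~\ref{prop_classical}.

Apply \eqref{identity} to $F^+$ and to $F^-$, with $0<\theta<\min(\nu,\alpha/\beta)$. The dissipation term is nonpositive in the first case and nonnegative in the second. Hence, if $u\leq M$ on $[s,s+h]$ and $\gamma\leq\gamma_0$,
\begin{equation}\label{mass}
\big|\log\norm{u(s+h)}-\log\norm{u(s)}\big|\leq C\gamma\Big(1+h\sup_{\T\times[s,s+h]}a(u)\Big).
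\end{equation}
Summing over dyadic intervals, with $M=\Lambda s^{-\beta}$, gives $\frac12\norm{u_0}\leq\norm{u(t)}\leq2\norm{u_0}$ if $t_*$ is small. Likewise, Proposition~\ref{prop_AB} on $[t/2,t]$ gives
\begin{equation}\label{AB0}
a(u)\left(\Delta\log u+\lambda|\nabla\log u|^2\right)\geq-C_0/t,
\end{equation}
with $C_0$ independent of $\Lambda$. We use $\lambda=m$ and, if $m<1$, also $\lambda=m-1$.

For $\lambda=m$, \eqref{AB0} says that $\Delta u^m\geq-C_0u/t$. Let $M=\max u(t)=u(x_0,t)$ and $r^2=\min(\frac14,tM^k/C_0)$. By the mean value inequality,
$$M^m\leq\frac1{|B_r|}\int_{B_r(x_0)}u^m+\frac{C_0Mr^2}{2dt}\leq\frac1{|B_r|}\int_{B_r(x_0)}u^m+\frac{M^m}2.$$
So the average of $u$ over $B_r(x_0)$ is at least $cM$, and $Mr^d\leq CN$. This gives $M\leq C(N)t^{-\beta}$. If $m\geq1$, it also gives $a(u)\leq C(N)/t$, because $k\beta<1$.

If $m<1$, use \eqref{classical} with $s=0$, and \eqref{AB0} with $\lambda=m-1$. For $\Lambda t_*^{2\alpha}\leq1$ they yield $\partial_ty\geq ce^{ky}|\nabla y|^2-C/t$. Thus $A=me^{ky}$ satisfies
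$$\partial_tA\leq-c|\nabla A|^2+CA/t.$$
Integrate this along a segment from a minimum point of $A(t/2)$ to $(x,t)$. Young's inequality gives $A(x,t)\leq C(\min A(t/2)+1/t)$. Since $\max u(t/2)\geq1/(2N)$, we conclude that $a(u)\leq C(N)/t$.
\end{proof}

\begin{lem}\label{lem_entropy}
There is $\eta_1>0$ such that, if $|\eta|\leq\eta_1$ and $u\leq M$ is a classical solution of \eqref{eta} on $[s,t]$ with $t-s\leq1$, then
$$\int_s^t\!\!\int\D(u)\leq C(M).$$
Moreover, suppose that classical solutions $u^j$ with $\eta=0$ converge in $C([0,T];L^1(\T))$ and are uniformly bounded on $[s,T]$ for each $s>0$. Then the limit is a pathwise kinetic solution.
\end{lem}

\begin{proof}
Fix $\eta_1$ with $2\eta_1<\min(\nu/2,m,1)$. By subdividing, we may assume that $h=t-s$ is small depending on $M$. Let $\phi(y)=(e^{\eta y}-1)/\eta$, with $\phi(y)=y$ if $\eta=0$, so that $\phi'-\eta\phi=1$. Define $\rho$ by \eqref{transport} with $\varphi=\phi(\log\xi)$. Then $D_t\rho=0$ and, at the point $\xi=e^{Y}$,
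$$\xi\partial_\xi\rho-\eta\rho=e^{-f\cdot z_{s,\cdot}-\ell}\Big(1+\Big(\frac1{\partial_yY}-1\Big)\phi'-\frac{\partial_y\ell}{\partial_yY}\phi\Big).$$
For $\xi\leq M$ we have $|\phi|+|\phi'|+|\phi''|\leq C(M)e^{-2\eta_1y}$, while $|\partial_yY-1|+|\partial_y\ell|\leq Ch^\alpha e^{\nu y/2}$. So $\xi\partial_\xi\rho-\eta\rho\geq\frac12$ for small $h$. Also, $\rho$ and its first two $x$-derivatives are bounded by $C(M)\xi^{-2\eta_1}$, which is integrable against $(1+a)\,d\xi$ on $(0,M)$. The estimate now follows from \eqref{identity}.

For the second claim, let $u$ be the limit. By the estimate, $\nabla(u^j)^{m/2}\rightharpoonup\nabla u^{m/2}$ in $L^2$ away from $t=0$. Along a subsequence, the parabolic defect measures converge vaguely to a measure $q'$, with $\xi^{-1}q'$ finite on each set $\{t\geq s\}$. For continuous, compactly supported $\zeta(x,\xi,t)\geq0$,
$$\zeta(u^j)^{1/2}\nabla(u^j)^{m/2}\rightharpoonup\zeta(u)^{1/2}\nabla u^{m/2}.$$
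Lower semicontinuity of the norm gives $q'\geq q$. Passing to the limit in \eqref{identity} gives \eqref{kinetic} with $p=q'-q$.
\end{proof}

\begin{thm}\label{thm_main}
Assume \eqref{range}. If \eqref{range2} fails, consider only bounded data and bounded solutions, and only uniformly bounded sequences of data. Let $u_0\in X$.

(i) There is a unique pathwise kinetic solution $u$ with values in $X$ on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\N(u(t))\to\infty$ as $t\uparrow T_*$. If $\xi^{m-1}$ is bounded on the set $\{\nabla_x\sigma\neq0\}$, then $T_*=\infty$.

(ii) For $T<T_*$, every pathwise kinetic solution $v$ on $[0,T]$ satisfies
\begin{equation}\label{lipschitz}
\sup_{t\leq T}\norm{(u(t)-v(t))_+}\leq C\norm{(u_0-v_0)_+}.
\end{equation}
For $0<t\leq T$ and each $\lambda>(m-1)_+$, in distributions on $\T$,
\begin{equation}\label{regularity}
u(t)\leq Ct^{-\beta},\qquad\Delta u(t)^\lambda\geq-C_\lambda t^{-1}u(t)^{\lambda+1-m}.
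\end{equation}
The constants depend on $T$ and $\sup_{t\leq T}\N(u(t))$, and also on $\norm{u_0}_{L^\infty}$ if \eqref{range2} fails.

(iii) Let $T<T_*$, let $u_0^j\to u_0$ in $L^1$, and let $z^j\to z$ in the $\alpha$-H\"older rough path metric. Then the corresponding solutions exist on $[0,T]$ for large $j$ and converge to $u$ in $C([0,T];L^1(\T))$.
\end{thm}

\begin{proof}
\textbf{Step 1: Local existence.} Fix $N>1+\N(u_0)$. Let $u_0^j$ be a mollification of $u_0$ on scale $1/j$, plus the constant $1/j$. For large $j$, the classical solutions $u^j$ with $\eta=0$ exist on $[0,t_*]$ and satisfy \eqref{smoothing}.

If \eqref{range2} holds, Theorem~\ref{thm_comp}(i) applies to them with $\kappa=\beta$. If $u_0$ is bounded, they are uniformly bounded by Proposition~\ref{prop_classical} and \eqref{smoothing}, and it applies with $\kappa=0$. Taking $v=u^l$ shows that the sequence is Cauchy in $C([0,t_*];L^1(\T))$.

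By Lemma~\ref{lem_entropy}, the limit $S_{0,t}u_0$ is a pathwise kinetic solution. It inherits \eqref{smoothing} and, by Proposition~\ref{prop_AB}, \eqref{regularity}. Theorem~\ref{thm_comp}(i) also gives, for every solution $v$ and $t\leq t_*$,
\begin{equation}\label{onesided}
\norm{(S_{0,t}u_0-v(t))_+}\leq C\norm{(u_0-v_0)_+}.
\end{equation}

\textbf{Step 2: Uniqueness.} First let $v^1,v^2$ be bounded solutions that start at time $s$ from the same datum $\bar v$, with $a(\bar v)$ bounded. Approximate $\bar v$ by $\bar v^j$ as in Step 1. Let $u^{\eta,j}$ solve \eqref{eta} with datum $\bar v^j$ and small $\eta>0$. By Proposition~\ref{prop_classical}, $u^{\eta,j}$ and $a(u^{\eta,j})$ are bounded on an interval $[s,s+h_0]$, uniformly in $\eta$ and $j$. On this interval, the two parts of Theorem~\ref{thm_comp} and Lemma~\ref{lem_entropy} give
\begin{equation}\label{sandwich}
\norm{(v^1-v^2)_+}\leq\norm{(v^1-u^{\eta,j})_+}+\norm{(u^{\eta,j}-v^2)_+}\leq C(\eta)\norm{\bar v-\bar v^j}+C\eta.
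\end{equation}
The last constant is independent of $\eta$. Let $j\to\infty$ and then $\eta\to0$. By symmetry, $v^1=v^2$ on $[s,s+h_0]$.

Now let $v$ be any solution with datum $u_0$. By \eqref{onesided}, $v(t)\geq S_{0,t}u_0$. So for small $s>0$ the functions $v(s)$ and $a(v(s))$ are bounded, and $\N(v(s))<N$. The solution $S_{s,t}v(s)$ is bounded, and $a(S_{s,t}v(s))$ is bounded for each $t$. The preceding paragraph and continuity in time therefore show that $v(t)=S_{s,t}v(s)$ for $s\leq t\leq t_*$. Applying \eqref{onesided} from time $s$,
$$\norm{(v(t)-S_{0,t}u_0)_+}\leq C\norm{v(s)-S_{0,s}u_0},$$
with $C$ independent of $s$. The right side vanishes as $s\to0$. Hence $v(t)=S_{0,t}u_0$.

\textbf{Step 3: Continuation and stability.} On a bounded time interval, $t_*$ depends only on $N$. We may therefore restart the solution, and the solutions agree on overlapping intervals by Step 2. This gives the maximal solution and the blow-up criterion. Iterating the estimates of Step 1 gives (ii).

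By iteration, it suffices to prove (iii) on $[0,t_*]$. The constant in \eqref{onesided} is uniform along the sequence $z^j$, so we may take a fixed smooth positive datum. By Proposition~\ref{prop_classical}, \eqref{smoothing}, and \eqref{maxmin}, the corresponding solutions of \eqref{yeq} are uniformly bounded. They are therefore bounded in $C^{2+\ve,1+\ve/2}$. The coefficients converge by Lemma~\ref{lem_flow}, and uniqueness of classical solutions gives the convergence.

Finally, suppose that $\xi^{m-1}$ is bounded on $\{\nabla_x\sigma\neq0\}$. The coefficient $b_4$ vanishes unless the characteristic meets the closure of this set, and $|Y_{s,t}-y|\leq C$ for $t-s\leq1$. So $e^{ky}|b_4|\leq C$, and the right sides of \eqref{maxmin} can be replaced by $\pm C$. Classical solutions are then global, and on bounded time intervals they satisfy $C^{-1}\min u(s)\leq u(t)\leq C\max u(s)$ for $t\geq s$. By (iii), the same holds for $u$ when $s>0$. Thus $\N(u)$ stays bounded.
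\end{proof}

\section{Brownian noise and random dynamical systems}

In this section the components of $z$ are independent two-sided Brownian motions $B^i$ and, possibly, the time variable. We realize the Stratonovich lift on a probability space $\Omega$ with measure-preserving shifts $\vartheta_r$. This can be done so that, for every $\omega$, the lift is geometric for all $\alpha<\frac12$ and $z_{s+r,t+r}(\omega)=z_{s,t}(\vartheta_r\omega)$; see \cite{BRS}. A random dynamical system is a measurable map $\Phi$ with $\Phi(0,\omega)=\mathrm{id}$ and
$$\Phi(t+s,\omega)=\Phi(t,\vartheta_s\omega)\circ\Phi(s,\omega)$$
for all $s,t\geq0$ and all $\omega$ in an invariant set of full measure.

The flow $\psi$ is a version of the Stratonovich flow \cite[Chapter~17]{FV}. A classical solution with nonanticipating datum is adapted, and its transform $y$ is $C^1$ in time. By the It\^o--Wentzell formula \cite[Section~3.3]{K}, for each $x$ and up to its lifetime it satisfies
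\begin{equation}\label{ito}
du=\left(\Delta u^m+\eta\D(u)+\sigma_0(x,u)\right)dt+\sum_i\sigma_i(x,u)\,dB^i.
\end{equation}
Here $\sigma_0$ collects the reaction term and the It\^o correction. By \eqref{assumption}, all the $\sigma_i$ in \eqref{ito} are Lipschitz in $u$ and vanish at zero.

For $\eta=0$, it follows that $\log\int u$ is an It\^o process with bounded coefficients. By Proposition~\ref{prop_smooth}, each such solution is almost surely global. Let $\Omega_0$ be the set of $\omega$ for which all classical solutions with $\eta=0$, from all initial times, are global. This set is invariant. By the comparison principle, it suffices to test positive rational constants as data, at rational initial times. So $\Omega_0$ is measurable and has full measure.

\begin{thm}\label{thm_rds}
Let $m<2+2\nu$. For every $\omega\in\Omega_0$ and $u_0\in X$, equation \eqref{eq} has a unique global pathwise kinetic solution. These solutions form an order-preserving random dynamical system $\Phi$ on $X$. For each $N$ and $t>0$, the map $\Phi(t,\omega)$ is $L^1$-Lipschitz on $\{\N\leq N\}$ and maps this set to a relatively compact set.
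\end{thm}

\begin{proof}
For $\alpha<\frac12$ close to $\frac12$, both \eqref{range} and \eqref{range2} hold. By \eqref{smoothing}, the solutions with $\N(u_0)\leq N$ are uniformly bounded at time $t_*$. If $m<1$, they are also uniformly positive at that time. By \eqref{lipschitz}, they afterwards lie below, and if $m<1$ also above, classical solutions with constant data. So $\N(u(t))$ is bounded on bounded time intervals, uniformly in these data.

Theorem~\ref{thm_main} now gives global existence, monotonicity, and the Lipschitz bound. Uniqueness gives the cocycle property, and part (iii) gives measurability. By \eqref{regularity} with $\lambda=m$, we have $\int|\nabla u^m|^2\leq Ct^{-1}\int u^{m+1}$, which gives the compactness.
\end{proof}

\begin{thm}\label{thm_all}
Let $m\geq1$. For every $\omega\in\Omega_0$ and $u_0\in L^\infty_+(\T)$, there is a global bounded pathwise kinetic solution $\bar u$ that dominates every bounded solution with datum at most $u_0$. These solutions form an order-preserving random dynamical system on $L^\infty_+(\T)$, equipped with the Borel $\sigma$-algebra of $L^1$. For each $u_0$, almost surely, $\bar u$ is the only bounded pathwise kinetic solution with datum $u_0$.
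\end{thm}

\begin{proof}
\textbf{Step 1: Strictly positive data.} Fix $\omega\in\Omega_0$, $T>0$, and $0<\ve<M$. By comparison, the classical solutions with $\eta=0$ and data in $[\ve,M]$ take values in a fixed compact subset of $(0,\infty)$ up to time $T$. They therefore also solve the equation in which $\sigma$ is cut off in a sufficiently small neighborhood of $\xi=0$. The modified coefficient satisfies \eqref{assumption} for every $\nu$, so Theorem~\ref{thm_main} applies to it.

The solution map thus extends by $L^1$-continuity to an order-preserving map $S_{0,t}$ on all data with values in $[\ve,M]$. By Lemma~\ref{lem_entropy}, the limits solve the original equation.

Let $v$ be a bounded solution of \eqref{eq} with $v(s)\leq S_{0,s}u_0$. We use \eqref{sandwich} with $v^1=v$, $v^2=S_{0,\cdot}u_0$, and $\bar v=S_{0,s}u_0$. Here Theorem~\ref{thm_comp}(ii) is applied to the original equation and Theorem~\ref{thm_comp}(i) to the modified one. The barriers solve both, by the lower bound in Proposition~\ref{prop_classical}. After iteration we obtain $v(t)\leq S_{0,t}u_0$ for all $t\geq s$.

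\textbf{Step 2: The maximal solution.} For $u_0\in L^\infty_+(\T)$, let $\bar u(t)=\bar S_{0,t}u_0$ be the decreasing limit of $S_{0,t}(u_0+\ve)$ as $\ve\downarrow0$. By \eqref{mass}, the masses of these functions are equicontinuous in time. The convergence therefore holds in $C([0,T];L^1(\T))$. By a diagonal argument and Lemma~\ref{lem_entropy}, $\bar u$ is a solution. It is jointly measurable and adapted, as an iterated limit of classical solutions.

Step 1 shows that $\bar u$ dominates every bounded solution with datum at most $u_0$. The same property from time $s$ gives $\bar u(t)\leq\bar S_{s,t}\bar u(s)$. Conversely, Step 1 gives $\bar S_{s,t}\bar u(s)\leq S_{0,t}(u_0+\ve)$ for every $\ve>0$. This proves the cocycle property.

\textbf{Step 3: Uniqueness.} Fix $u_0$, $\alpha\in(\frac13,\frac12)$, rational times $0\leq s<t$, and integers $M,L\geq1$. We work on the event $\mathcal E=\{\bar u(s)\leq M\}$. Let $\tau$ be the first time $r$ at which the rough path norm of $z$ on $[s,r]$ reaches $L$, capped at $s+h_0$. Here $h_0=h_0(M,L)$ is given by Proposition~\ref{prop_classical} for data bounded by $M+1$.

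Approximate $\bar u(s)$ as in the proof of Theorem~\ref{thm_main}. For small $\eta>0$, let $u^{-\eta,j}\leq u^{\eta,j}$ be the classical solutions of \eqref{eta} on $[s,\tau]$ with the $j$-th approximation as datum. Subtract their equations \eqref{ito} and integrate over $\T$. Lemma~\ref{lem_entropy} and Gr\"onwall's inequality give
$$\mathbb E\left[\mathbf 1_{\mathcal E}\norm{(u^{\eta,j}-u^{-\eta,j})(t\wedge\tau)}\right]\leq C(M,L)\,\eta.$$
For a fixed $\omega\in\mathcal E\cap\Omega_0$, let $v$ be any bounded solution with $v(s)=\bar u(s)$. Then
$$0\leq\bar u-v\leq(\bar u-u^{\eta,j})_++(u^{\eta,j}-u^{-\eta,j})+(u^{-\eta,j}-v)_+.$$
By Theorem~\ref{thm_comp}(ii), the first and third terms vanish in $L^1$ as $j\to\infty$. Hence, along $\eta=1/l$,
$$\norm{(\bar u-v)(t\wedge\tau)}\leq\liminf_{\eta\to0}\liminf_{j\to\infty}\norm{(u^{\eta,j}-u^{-\eta,j})(t\wedge\tau)}.$$
The right side does not depend on $v$. By Fatou's lemma, it vanishes almost surely on $\mathcal E$.

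Discard these null sets for all $s,t,M,L$. For a remaining $\omega$ and any $T$, choose $M$ and $L$ so large that $\mathcal E$ occurs and $\tau=s+h_0$ for all rational $s\leq T$. The equality $v=\bar u$ then propagates from time $0$ to time $T$ in finitely many steps.
\end{proof}

\appendix

\section{Estimates for the characteristics}

\begin{lem}\label{lem_flow}
The maps $Y_{s,t}(x,\cdot)$ form a flow of increasing diffeomorphisms and satisfy \eqref{flow}. The flow and its derivatives depend continuously on $z$, locally uniformly.
\end{lem}

\begin{proof}
We use two facts from \cite[Chapters~10 and 11]{FV} about rough differential equations with $C_b^\infty$ vector fields. First, they generate flows of smooth diffeomorphisms that depend continuously on the path. The derivatives of the flow and of its inverse are bounded and $\alpha$-H\"older in time, with bounds controlled by the rough path norm. Second, in the $\alpha$-H\"older norm, solutions are locally Lipschitz functions of the vector fields in $C^l_b$, for $l$ large enough.

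Regard $x$ as a component of the state with zero velocity. Since $f$ is smooth by \eqref{assumption}, the first fact gives every claim except the first bound in \eqref{flow} for $\nu'>0$ and $y\leq0$.

Fix $\nu''\in(\nu',\nu)$. We use the interpolation inequality on unit cubes
$$\norm{\nabla^j\phi}_{L^\infty}\leq C\norm{\phi}_{L^\infty}^{1-j/l}\norm{\phi}_{C^l}^{j/l}.$$
Taking $l$ large, \eqref{assumption} shows that each derivative of $g-f$ is $O(e^{\nu''y})$. The trajectory from $y$ stays below $y+C$. Without changing it, we may cut off $g-f$ above that level. The resulting vector fields are within $Ce^{\nu''y}$ of the constant fields $f(x)$ in any given $C^l_b$-norm.

The flow of the constant fields is $y+f(x)\cdot z_{s,t}$. The second fact therefore gives $|R_{s,t}-R_{s,r}|\leq C|t-r|^\alpha e^{\nu''y}$. Interpolating with the case $\nu'=0$ proves \eqref{flow}.
\end{proof}

\end{document}
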